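\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\pt}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Dense chaos for continuous maps of graphs and Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ruette proved that an interval map which is densely but not generically chaotic has horseshoes for its second iterate in arbitrarily small invariant intervals. We extend this theorem to all graphs, with the optimal exponent: the horseshoes accumulate at a fixed point $z$ and belong to $f^p$ for some $p$ not exceeding the valence of $z$. The least entropy of such a map is exactly $(\log 2)/v$, where $v$ is the maximal valence of the graph. The theorem extends to no other Peano continuum, since every Peano continuum which is not a graph carries a densely chaotic map with only one recurrent point. We also answer a question recorded by Ruette: dense chaos does not imply Li-Yorke chaos, and on the square it does not even give a scrambled set of three points.
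\end{abstract}

\section{Introduction}

The systems considered here are continuous maps $f\colon X\to X$, where $(X,d)$ is a \emph{Peano continuum}, that is, a compact, connected, locally connected metric space with more than one point. We begin with some terminology; see \cite{Nad} for the topological background. A set is \emph{non degenerate} if it has more than one point. It is \emph{invariant} if it is closed, non empty and mapped into itself. A \emph{graph} is a continuum made of finitely many arcs which meet only at endpoints. A \emph{star} with centre $z$ is a union of finitely many arcs, its \emph{legs}, which have $z$ as an endpoint and are otherwise disjoint; one or two legs are allowed. Each point $z$ of a graph $G$ has a neighbourhood which is a star with centre $z$. The number of its legs is the \emph{valence} $\val(z)$, and we put $v(G)=\max_z\val(z)$. A \emph{dendrite} is a Peano continuum containing no circle, and a \emph{tree} is a graph containing no circle. In a dendrite, $[x,y]$ denotes the arc from $x$ to $y$. An arc is \emph{free} if it becomes an open set when its endpoints are removed.

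\begin{definition}
A pair $(x,y)$ is \emph{proximal} if $\liminf_n d(f^n(x),f^n(y))=0$. It is a \emph{Li-Yorke pair} if moreover $\limsup_n d(f^n(x),f^n(y))>0$. A set is \emph{scrambled} if any two of its points form a Li-Yorke pair. The map $f$ is
\begin{itemize}
\item \emph{Li-Yorke chaotic} if it has an uncountable scrambled set,
\item \emph{densely chaotic} if its Li-Yorke pairs are dense in $X^2$,
\item \emph{generically chaotic} if its Li-Yorke pairs are residual in $X^2$.
\end{itemize}
\end{definition}

\begin{definition}
A map $g$ has a \emph{horseshoe} if some arc $A$ contains two arcs $J,K$, with at most one common point, such that $g(J)=g(K)=A$.
\end{definition}

On the interval this is equivalent to the definition used in \cite{Rue}. By the classical interval arguments \cite{BC}, a map with a horseshoe has periodic points of all periods and entropy at least $\log 2$.

Generic chaos goes back to Lasota (see \cite{Pio}). Snoha introduced dense chaos and showed that it is strictly weaker on the interval \cite{Sno,Sno2}. His questions on the entropy and the periods of densely chaotic maps were settled by the following result.

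\begin{theorem}[Ruette \cite{Rue}]\label{theo:Ruette}
If an interval map $f$ is densely but not generically chaotic, then $f^2$ has a horseshoe in each member of a decreasing sequence of invariant intervals whose lengths tend to $0$. Every densely chaotic interval map has a point of period $6$ and entropy at least $(\log 2)/2$.
\end{theorem}

Later work beyond the interval has concentrated on generic chaos. Tak\'acs \cite{Tak} showed that on graphs it is equivalent to its uniform version, generic $\eps$-chaos. Snoha, \v Spitalsk\'y and Tak\'acs \cite{SST} found the dendrites on which this equivalence holds; by an example of Murinov\'a \cite{Mur}, it does not hold on all of them. Concerning entropy, a transitive map of a tree with $e$ endpoints has entropy at least $(\log 2)/e$ \cite{ABLM}, whereas Wa\.zewski's universal dendrite carries a weakly mixing, hence generically chaotic, map of zero entropy \cite{BFK}.

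\medskip
Our aim is to find the exact range of validity of Theorem~\ref{theo:Ruette}. In Theorem~\ref{theo:structure} we prove it for all graphs. The invariant intervals become stars shrinking to a fixed point $z$, and the exponent $2$ becomes an integer $p\le\val(z)$. Example~\ref{ex:equality} shows that this is optimal at every point of every graph. Consequently
\[
\min\{\htop(f)\mid f\colon G\to G\text{ densely but not generically chaotic}\}=\frac{\log 2}{v(G)}.
\]
Even on the interval this adds two facts to \cite{Rue}. When $z$ is an endpoint, $f$ itself has the horseshoes. Also, the entropy $(\log 2)/2$ is attained by a map which is not generically chaotic, unlike the extremal example given there.

Theorem~\ref{theo:characterisation} shows that one cannot go further: \emph{dense chaos on a Peano continuum $X$ forces a horseshoe for some iterate, or positive entropy, if and only if $X$ is a graph}.

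\medskip
On a graph, one Li-Yorke pair implies Li-Yorke chaos \cite{RS}. Whether dense chaos implies Li-Yorke chaos in general is left open in \cite{Rue}. Maps having a Li-Yorke pair but no scrambled set of three points are known on several spaces (see the introduction of \cite{RS}, and \cite{DO} for the Gehman dendrite). Theorem~\ref{theo:no-triple} shows that such a map can be densely chaotic. It applies to every Peano continuum containing the Gehman dendrite, in particular to every compact connected manifold of dimension at least $2$.

\medskip
Section~\ref{sec:preliminary} contains a dichotomy for graph maps and the construction behind all our examples. Graphs are treated in Section~\ref{sec:graphs} and the other Peano continua in Section~\ref{sec:Peano}.

\section{Preliminary results}\label{sec:preliminary}

Lemma~\ref{lem:basic} and Proposition~\ref{prop:dichotomy} adapt to graphs the preliminary lemmas of \cite{Rue}; see \cite{Sno,Tak} for related statements on generic chaos. In a graph every non degenerate subcontinuum has non empty interior. So, for a densely chaotic graph map, the product of any two non degenerate subcontinua contains a Li-Yorke pair.

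\begin{lemma}\label{lem:basic}
Let $f$ be a densely chaotic map of a graph $G$, and let $J\subset G$ be an arc.
\begin{enumerate}
\item[(i)] All the sets $f^n(J)$ are non degenerate, and $f^n(J)\cap f^{n+r}(J)\ne\emptyset$ for some $n\ge0$, $r\ge1$.
\item[(ii)] For every $p\ge1$, any two non degenerate $f^p$-invariant continua intersect.
\item[(iii)] If $f^n(J)\cap f^{n+r}(J)\ne\emptyset$, the sets $Y_i=\overline{\bigcup_{k\ge0}f^{n+i+kr}(J)}$, $0\le i<r$, are pairwise intersecting continua. Their union $\overline{\bigcup_{m\ge n}f^m(J)}$ is a non degenerate invariant continuum.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $J\times J$ contains a Li-Yorke pair, there is $\eta>0$ such that $\diam f^n(J)>\eta$ for infinitely many $n$. This gives the first claim. Choose a finite set $F$ such that the components of $G\setminus F$ have diameter less than $\eta$. Some point of $F$ lies in $f^n(J)$ for infinitely many $n$, which gives the second claim.

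(ii) Suppose that two such continua are disjoint. A point of the first and a point of the second stay a definite distance apart at all times divisible by $p$. By uniform continuity they are not proximal, contrary to dense chaos.

(iii) Consecutive terms of the union defining $Y_i$ intersect. Hence $Y_i$ is a non degenerate $f^r$-invariant continuum, and (ii) applies.
\end{proof}

\begin{theorem}[Blokh \cite{Blo}; see also \cite{ADR}]\label{theo:Blokh}
A transitive graph map is either conjugate to an irrational rotation of the circle, or has dense periodic points and positive entropy.
\end{theorem}

\begin{proposition}\label{prop:dichotomy}
A densely chaotic map $f$ of a graph $G$ satisfies one of the following conditions.
\begin{enumerate}
\item[(A)] The map $f$ is generically chaotic, and its restriction to some invariant subgraph is transitive and has positive entropy.
\item[(B)] There are a fixed point $z$ and invariant stars $S_0\supset S_1\supset\cdots$ with centre $z$, each with at most $\val(z)$ legs, such that $\diam S_n\to0$.
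\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that there are non degenerate invariant continua $C_n$ with $\diam C_n\to0$. We may assume that they converge to a point $z$. By Lemma~\ref{lem:basic}(ii) each $C_m$ meets all the $C_n$, so it contains $z$. It then contains $f(z)$ too, whence $f(z)=z$. After discarding finitely many terms, all the $C_n$ lie in a star neighbourhood of $z$. The sets $S_n=\bigcup_{m\ge n}C_m$ then satisfy (B).

Otherwise there is $\eps>0$ such that every non degenerate invariant continuum has diameter at least $\eps$. By Zorn's lemma, each of them contains a minimal non degenerate invariant continuum $M$. Lemma~\ref{lem:basic} shows that the images of any arc of $M$ have dense union in $M$, so $f|_M$ is transitive. It has a Li-Yorke pair, so it is not conjugate to a rotation. By Theorem~\ref{theo:Blokh}, it has dense periodic points and positive entropy.

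Let $J\subset G$ be an arc. We claim that
\begin{equation}\label{eq:large}
\limsup_{m\to+\infty}\diam f^m(J)\ge\eps/4.
\end{equation}
The invariant continuum given by Lemma~\ref{lem:basic}(iii) contains a set $M$ as above. Some image of $J$ therefore meets the interior of $M$. Being non degenerate, this image contains an arc of $M$, and hence a periodic point. If \eqref{eq:large} fails, we can thus find $n$ and $\delta<\eps/4$ such that $\diam f^m(J)\le\delta$ for all $m\ge n$, and $f^n(J)$ contains a periodic point $q$, of period $r$ say. The set $Y_i$ of Lemma~\ref{lem:basic}(iii) lies within distance $\delta$ of $f^i(q)$. Since the $Y_i$ intersect pairwise, their union has diameter at most $4\delta<\eps$. This contradiction proves \eqref{eq:large}.

For each $n$, the pairs $(x,y)$ such that $d(f^m(x),f^m(y))>\eps/10$ for some $m\ge n$ form an open set. It is dense: by \eqref{eq:large}, for every $y$ each arc contains a suitable $x$. The proximal pairs form a $G_\delta$-set, which is dense by hypothesis. Hence the Li-Yorke pairs are residual and (A) holds.
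\end{proof}

We now turn to the construction of examples.

\begin{lemma}\label{lem:retraction}
Let $D$ be a dendrite contained in a Peano continuum $X$. There is a retraction $\rho\colon X\to D$ such that the image of every non empty open set contains an arc.
\end{lemma}

\begin{proof}
Dendrites are absolute retracts \cite{Bor}, so the retractions $X\to D$ form a non empty complete space for the uniform metric. Let $V\subset X\setminus D$ be open and non empty. The retractions which are not constant on $V$ form an open set, and we check that it is dense. Suppose that $\rho\equiv c$ on $V$. Take a short arc $\gamma\colon[0,1]\to D$ with $\gamma(0)=c$, and a continuous function $\phi\colon X\to[0,1]$ which vanishes off $V$ and is not constant on $V$. Replacing $\rho$ by $\gamma\circ\phi$ on $V$ gives a nearby retraction which is not constant on $V$.

By Baire's theorem, some retraction is constant on no member of a countable base of $X\setminus D$. Since it is the identity on $D$, it is constant on no non empty open subset of $X$. To conclude, recall that $X$ is locally connected and that connected subsets of a dendrite are arcwise connected.
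\end{proof}

The next proposition takes a map which has Li-Yorke pairs at all small scales and collapses many arcs, and makes it densely chaotic without creating recurrence. The idea of letting orbits fall into smaller and smaller invariant sets comes from Snoha's example \cite{Sno}.

\begin{proposition}\label{prop:cascade}
Let $D$ be a dendrite in which every arc contains a free arc. Let $g\colon D\to D$ be continuous, and let $D_0\supset D_1\supset\cdots$ be invariant continua whose intersection is a single point $z$. Let $U\subset D\setminus\{z\}$ be an open subset of $D$ with $g(U)=\{z\}$. Assume that:
\begin{enumerate}
\item[(a)] $g$ is constant on no arc disjoint from $U$;
\item[(b)] for every arc $J$ there is $m\ge0$ such that $g^m(J)\cap U\ne\emptyset$;
\item[(c)] every $D_k$ contains a Li-Yorke pair whose two orbits avoid $U$.
\end{enumerate}
Then every Peano continuum $X\supset D$ carries a densely but not generically chaotic map $f$ such that $f=g$ on $D\setminus U$, and every orbit of $f$ either converges to $z$ or eventually stays in $D\setminus U$. In particular, every recurrent point of $f$ is a recurrent point of $g$ with the same orbit.
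\end{proposition}

\begin{proof}
Fix a countable dense subset of $D$. Every arc contains a free arc, and hence an arc with both endpoints in this subset. List the pairs of arcs of the latter kind as $(J_n,J'_n)_{n\ge1}$, each pair occurring infinitely often.

Starting from $(g_0,U_0)=(g,U)$ and $k_0=0$, we construct continuous maps $g_n\colon D\to D$ and decreasing open sets $U_n$. We require that $g_n(U_n)=\{z\}$, that all the $D_k$ be $g_n$-invariant, and that $(g_n,U_n)$ satisfy (a) and (b).

\medskip\noindent\emph{The inductive step.}
Let $J$ be an arc and let $m$ be the first time at which $g_{n-1}^m(J)$ meets $U_{n-1}$. By (a), the continua $g_{n-1}^i(J)$, $i\le m$, are non degenerate. Hence
\begin{equation}\label{eq:free}
g_{n-1}^m(J)\cap U_{n-1}\text{ contains a free arc.}
\end{equation}
Applied to $J_n$ and $J'_n$, this gives times $m_n,m'_n$ and free arcs $A_n,A'_n\subset U_{n-1}$, which we shrink so that they are disjoint. Choose $k_n>k_{n-1}$ such that $D_{k_n}$ is disjoint from $A_n\cup A'_n$. Let $(u_n,u'_n)$ be a Li-Yorke pair of $g$ in $D_{k_n}$ given by (c).

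Take an arc of $D_{k_n}$ which has $z$ as an endpoint and contains $g^{m_n+1}(u_n)$. Let $g_n$ map each half of $A_n$ homeomorphically onto this arc, the endpoints of $A_n$ going to $z$. Define $g_n$ on $A'_n$ in the same way, using $g^{m'_n+1}(u'_n)$. Put $g_n=g_{n-1}$ elsewhere, and $U_n=U_{n-1}\setminus(A_n\cup A'_n)$.

The map $g_n$ is continuous because $A_n$ and $A'_n$ are free. If $D_k$ meets $A_n\cup A'_n$ then $k<k_n$, so all the $D_k$ remain invariant. An arc disjoint from $U_n$ either lies in $A_n$ or $A'_n$, or has a subarc disjoint from $U_{n-1}$; thus (a) persists. To check (b), take $J$ and $m$ as in \eqref{eq:free}. Then $g_n^m(J)=g_{n-1}^m(J)$ contains an arc $K\subset U_{n-1}$. If $K$ meets $U_n$, we are done. If not, $K$ lies in $A_n$ or $A'_n$, and $g_n(K)$ is an arc of $D_{k_n}$. On this invariant set neither the map nor the open set has changed, so (b) for $(g_{n-1},U_{n-1})$ gives the conclusion.

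\medskip\noindent\emph{The limit map.}
The changes are made on pairwise disjoint sets, and the $n$-th one has size at most $\diam D_{k_n}$, which tends to $0$. So $(g_n)$ converges uniformly to a map $F$. This map equals $g_n$ off $U_n$ and leaves every $D_k$ invariant. Put $f=F\circ\rho$, with $\rho$ given by Lemma~\ref{lem:retraction}. Then $f^t=F^t\circ\rho$ for all $t\ge1$.

We have $F^{m_n}(J_n)\supset A_n$, so some $x\in J_n$ satisfies $F^{m_n+1}(x)=g^{m_n+1}(u_n)$. Since the $g$-orbit of $u_n$ avoids $U$, we get $F^t(x)=g^t(u_n)$ for all large $t$. Likewise some $x'\in J'_n$ satisfies $F^t(x')=g^t(u'_n)$ for all large $t$. Thus $(x,x')$ is a Li-Yorke pair of $F$. For any non empty open sets $V,V'\subset X$, the set $\rho(V)\times\rho(V')$ contains some $J_n\times J'_n$. Hence $f$ is densely chaotic.

After a visit to $A_n\cup A'_n$, an orbit of $F$ stays in $D_{k_n}$ and never returns to $A_n\cup A'_n$. The points of $U$ lying in none of these arcs are mapped to $z$. Therefore an orbit which visits $U$ infinitely often converges to $z$, and the other orbits eventually stay in $D\setminus U$. As $D\setminus U$ is closed, the claim about recurrent points follows.

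Finally, let $W_k$ be the set of $x\in X$ such that the $F$-orbit of $\rho(x)$ meets the interior in $D$ of some $A_n$ with $n\ge k$. It is open. It is dense because each $\rho(V)$ contains $J_n$ for infinitely many $n$. The orbit of every point of the residual set $\bigcap_kW_k$ converges to $z$, so $f$ is not generically chaotic.
\end{proof}

\section{Structure of densely chaotic graph maps}\label{sec:graphs}

\begin{theorem}\label{theo:structure}
Let $f$ be a densely but not generically chaotic map of a graph. There exist a fixed point $z$, an integer $p$ with $1\le p\le\val(z)$, and invariant stars $S_0\supset S_1\supset\cdots$ with centre $z$, such that $\diam S_n\to0$ and, for every $n$,
\begin{itemize}
\item $f^p|_{S_n}$ has a horseshoe,
\item $S_n$ contains a periodic point of period $kp$ for every $k\ge1$.
\end{itemize}
\end{theorem}

The proof rests on two lemmas, and does not use Theorem~\ref{theo:Ruette}. The first lemma is a variant of a classical way of finding horseshoes (compare \cite{BC}).

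\begin{lemma}\label{lem:interval}
Let $g\colon[0,1]\to[0,1]$ be continuous, with $g(0)=0$ and $g(x)>x$ for some $x$. If every non degenerate invariant interval contains $0$, then $g$ has a horseshoe.
\end{lemma}

\begin{proof}
Let $a$ be the largest fixed point less than $x$, so that $g(t)>t$ on $(a,x]$. Suppose that $g$ has no horseshoe. We first find $c>x$ such that $g((a,c])\subset(a,c]$.

If $g>a$ on $(a,1]$, take $c=1$. Otherwise let $b$ be the least point greater than $a$ with $g(b)=a$. Then $b>x$, and we put $c=\max g([a,b])\ge g(x)>x$. If $c\ge b$, there is $y\in(a,b)$ with $g(y)=b$. The images of $[a,y]$ and $[y,b]$ then both contain $[a,b]$, which yields a horseshoe. So $c<b$, and $c$ has the required property.

Let $a'$ be the smaller of $x$ and $\min g([x,c])$. Then $a'>a\ge0$ and the interval $[a',c]$ is invariant, contrary to the hypothesis.
\end{proof}

On a star with centre $z$, write $x\le y$ if $x\in[z,y]$, and $x<y$ if in addition $x\ne y$. The second lemma uses the familiar device of shortening a loop.

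\begin{lemma}\label{lem:legs}
Let $f$ be a map of a star which fixes the centre $z$ and has a Li-Yorke pair. There exist a point $x$ and $p\ge1$ such that $x<f^p(x)$, and the points $x,f(x),\dots,f^{p-1}(x)$ differ from $z$ and lie in pairwise distinct legs.
\end{lemma}

\begin{proof}
Suppose that $x<f^p(x)$ never happens. Then the successive visits of an orbit to a given leg form a non increasing sequence. So every $\omega$-limit set is finite, and every orbit is asymptotic to a periodic one \cite{BC}. Two such orbits cannot form a Li-Yorke pair, a contradiction.

Let $p\ge1$ be the least integer such that $x<f^p(x)$ for some $x$, and put $x_i=f^i(x)$. None of $x_0,\dots,x_p$ equals $z$. Suppose that $x_i$ and $x_j$ lie in the same leg, where $0\le i<j<p$. The minimality of $p$ gives $x_j\le x_i$. The connected set $f^i([z,x])$ contains $z$ and $x_i$, so there is $y\le x$ with $f^i(y)=x_j$. Then
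\[
f^{p-(j-i)}(y)=x_p>x\ge y,
\]
which contradicts the minimality of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:structure}]
We only use dense chaos and condition (B) of Proposition~\ref{prop:dichotomy}. Fix $n$. Since $S_n\times S_n$ contains a Li-Yorke pair, Lemma~\ref{lem:legs} applies to $f|_{S_n}$. It gives a point $x$ and an integer $p\le\val(z)$. Let $L_i$ be the leg of $S_n$ containing $f^i(x)$, so that $L_p=L_0$. Let $\pi_i\colon S_n\to L_i$ be the retraction which sends the other legs to $z$. Define
\[
g=(\pi_p\circ f)\circ\cdots\circ(\pi_1\circ f)\colon L_0\to L_0,
\]
and identify $L_0$ with $[0,1]$, with $z=0$. We have $g(z)=z$ and $g(x)=f^p(x)>x$. Since $z$ is fixed,
\begin{equation}\label{eq:follow}
g(y)\ne z\ \Longrightarrow\ g(y)=f^p(y)\ \text{ and }\ f^i(y)\in L_i\setminus\{z\}\text{ for }0\le i\le p.
\end{equation}

A non degenerate $g$-invariant interval not containing $z$ would be $f^p$-invariant by \eqref{eq:follow}. It would also be disjoint from $S_m$ for large $m$, contrary to Lemma~\ref{lem:basic}(ii). So Lemma~\ref{lem:interval} provides a horseshoe $g(J)=g(K)=A$. Shrink $J$ and $K$ so that only their endpoints are mapped to endpoints of $A$. Then $g\ne z$ on the interiors of $J$ and $K$. By \eqref{eq:follow} and continuity, $g=f^p$ on $J\cup K$. Thus $f^p|_{S_n}$ has a horseshoe.

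For every $k\ge1$, the map $g$ has a periodic point of period $k$ other than $z$. For $k\ge2$ this is due to the horseshoe, and for $k=1$ to the inequality $g(x)>x$. By \eqref{eq:follow}, the $f$-orbit of this point runs cyclically through the disjoint sets $L_i\setminus\{z\}$, $0\le i<p$. Its period is therefore $kp$.

Some value of $p$ occurs for infinitely many $n$. As the stars are nested, this value works for all $n$.
\end{proof}

To deal with condition (A) we quote two results.

\begin{theorem}\label{theo:quoted}
Let $f$ be a graph map.
\begin{itemize}
\item If $\htop(f)>0$, then some iterate of $f$ has a horseshoe \cite{LM}.
\item If $f$ is a transitive map of a tree with $e$ endpoints, then $\htop(f)\ge(\log2)/e$ \cite{ABLM}.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:entropy}
Let $f$ be a densely chaotic map of a graph $G$. Then some iterate of $f$ has a horseshoe. If $f$ is not generically chaotic, then $\htop(f)\ge(\log2)/v(G)$. If $G$ is a tree with $e$ endpoints, then $\htop(f)\ge(\log2)/e$.
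\end{corollary}

\begin{proof}
Under condition (B), the proof above gives a horseshoe for $f^p$ with $p\le v(G)$, and $v(G)\le e$ for a tree. Under condition (A), apply Theorem~\ref{theo:quoted} to the transitive subgraph, noting that a subtree of $G$ has at most $e$ endpoints.
\end{proof}

\begin{example}\label{ex:equality}
Let $z$ be any point of a graph $G$ and let $v=\val(z)$. We construct a densely but not generically chaotic map of $G$ whose entropy is $(\log2)/v$ and whose periods are $1$ and the multiples of $v$. In particular, $f^p$ has no horseshoe for $p<v$.

For $k\ge0$ let $H_k=[4^{-k}/2,4^{-k}]$. Define $\varphi\colon[0,1]\to[0,1]$ to be $0$ outside the $H_k$, and to be on $H_k$ the tent of slopes $\pm4$ which vanishes at the endpoints. The height of this tent is $4^{-k}$. Let $\Lambda_k$ be the set of points whose orbit stays in $H_k$. Each half of $H_k$ is mapped affinely over $H_k$, and the midpoint is not in $\Lambda_k$. So $\varphi|_{\Lambda_k}$ is conjugate to the full shift on two symbols. An orbit which leaves $H_k$ ends in the invariant interval $[0,4^{-k-1}]$. Hence every recurrent point of $\varphi$ other than $0$ lies in some $\Lambda_k$.

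Let $D\subset G$ be a star with centre $z$ and $v$ legs. Write its points as $(t,i)$ with $t\in[0,1]$ and $1\le i\le v$, where $t=0$ corresponds to $z$. Put
\[
g(t,i)=(t,i+1)\quad(i<v),\qquad g(t,v)=(\varphi(t),1),
\]
\[
D_k=\{(t,i)\mid t\le4^{-k}\},\qquad U=\Big\{(t,v)\ \Big|\ t>0,\ t\notin\bigcup_kH_k\Big\}.
\]
Condition (a) of Proposition~\ref{prop:cascade} is clear, and the sets $\Lambda_k$ give (c). An arc of the last leg which avoids $U$ lies in a single $H_k\times\{v\}$, so $g^v$ at least doubles its length. This cannot go on forever, which proves (b).

Let $f\colon G\to G$ be the map given by the proposition. Its recurrent points other than $z$ lie in the invariant sets $\Lambda_k\times\{1,\dots,v\}$. On each of these $f$ equals $g$, has entropy $(\log2)/v$, and has exactly the multiples of $v$ as periods. By the variational principle and Poincar\'e's recurrence theorem, $\htop(f)=(\log2)/v$.
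\end{example}

Thus the bound $(\log2)/v(G)$ is attained on every graph, and the bound $(\log2)/e$ is attained on stars. The first bound does not extend to generically chaotic maps, since a graph containing a circle has mixing maps of arbitrarily small entropy \cite{ADR}.

\section{Densely chaotic maps of other Peano continua}\label{sec:Peano}

\begin{theorem}\label{theo:characterisation}
For a Peano continuum $X$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $X$ is a graph;
\item[(ii)] every densely chaotic map of $X$ has an iterate with a horseshoe;
\item[(iii)] every densely chaotic map of $X$ has positive entropy;
\item[(iv)] every densely chaotic map of $X$ has more than one recurrent point.
\end{enumerate}
The same holds if (ii)--(iv) are restricted to maps which are not generically chaotic.
\end{theorem}

We use the well-known fact that a Peano continuum which is not a graph contains an infinite star or a comb. Here is the form that we need.

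\begin{lemma}\label{lem:brush}
Let $X$ be a Peano continuum which is not a graph. There exist a point $z$, a set $B$ which is either $\{z\}$ or an arc with endpoint $z$, and a sequence of arcs $T_n$ converging to $z$, such that each $T_n\cap B$ is an endpoint of $T_n$ and the sets $T_n\setminus B$ are pairwise disjoint.
\end{lemma}

\begin{proof}
A continuum in which every point is the centre of a star neighbourhood is a graph. So some point $z\in X$ has no such neighbourhood. If every star with centre $z$ can be enlarged by one more leg, we add legs one at a time, shortening the $n$-th to diameter less than $1/n$, and we take $B=\{z\}$.

Otherwise, let $S$ be a star with centre $z$ which cannot be enlarged. It is not a neighbourhood of $z$, and $X$ is locally arcwise connected. So every neighbourhood of $z$ contains an arc from a point outside $S$ to $z$. Stopping it at its first point in $S$, we get an arc which meets $S$ only at an endpoint. This endpoint is not $z$, by the choice of $S$, so the arc avoids $z$. Repeating this in smaller and smaller neighbourhoods gives pairwise disjoint arcs converging to $z$. Infinitely many of them are attached to the same leg $B$ of $S$.
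\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:characterisation}]
Corollary~\ref{cor:entropy} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are standard. Assume that $X$ is not a graph. We construct a densely but not generically chaotic map with only one recurrent point.

With the notation of Lemma~\ref{lem:brush}, the set $D=B\cup\bigcup_nT_n$ is a dendrite in which every arc contains a free arc. Call the arcs $T_n$ \emph{teeth} and relabel them as $T_{k,j}$ with $k,j\ge0$. Parametrise $T_{k,j}$ by $t\mapsto\pt{t}_{k,j}$, $t\in[-1,1]$, with $\pt{-1}_{k,j}\in B$. We call $t$ the \emph{height}. The \emph{lower} and \emph{upper halves} of a tooth are given by $t\le0$ and $t\ge0$. Let $R$ be the union of $B$ and all the lower halves, and put
\[
D_k=\bigcup_{l\ge k,\ j\ge0}[z,\pt{1}_{l,j}].
\]
These continua decrease to $\{z\}$.

For $i\ge1$, let $s_i=2^{-i}$ and $I_i=[\frac34s_i,\frac54s_i]$. The intervals $I_i$ are pairwise disjoint. Define $g\colon D\to D$ as follows.
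\begin{itemize}
\item $g(B)=\{z\}$.
\item For $j\ge1$, put $g\pt{t}_{k,j}=\pt{t}_{k,j-1}$ if $t\ge0$, and map the lower half of $T_{k,j}$ homeomorphically onto $[z,\pt{0}_{k,j-1}]$.
\item On $T_{k,0}$, put
\[
g\pt{t}_{k,0}=\pt{s_{i+1}-4|t-s_i|}_{k,i}\qquad\text{if }|t-s_i|\le s_i/8.
\]
Map each of the two remaining pieces of $I_i$ homeomorphically onto $[z,\pt{0}_{k,i}]$, the endpoints of $I_i$ going to $z$. Map the points of $T_{k,0}$ whose height is in no $I_i$ to $z$.
\end{itemize}
The arcs $[z,\pt{1}_{k,j}]$ converge to $z$ as $k+j\to+\infty$, so $g$ is continuous. Each $D_k$ is invariant. The set $B$ and each lower half are mapped onto $\{z\}$ by some iterate of $g$. Let $U$ be the interior of $g^{-1}(z)$ in $D$, with $z$ removed. We check the hypotheses of Proposition~\ref{prop:cascade}.

(a) If $g$ is constant on an arc, its value there is $z$. This arc contains a free arc, so it meets $U$.

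(b) Suppose that all the images of an arc $J$ avoid $U$. By (a), no iterate of $g$ collapses an arc contained in one of these images. So no image of $J$ contains an arc of $R$, and each of them is a non degenerate interval in the upper half of a single tooth. Infinitely often this tooth is of the form $T_{k,0}$. At such a time the image lies in a single $I_i$, because it avoids $U$. It even lies in the part $|t-s_i|\le s_i/8$, because the next image contains no arc of $R$. Its length, measured by the height, is then at least doubled by $g$. At the other times the length is preserved. This is impossible.

(c) The orbit of $u=\pt{s_1}_{k,0}$ consists of the blocks
\[
\pt{s_i}_{k,0}\mapsto\pt{s_{i+1}}_{k,i}\mapsto\pt{s_{i+1}}_{k,i-1}\mapsto\cdots\mapsto\pt{s_{i+1}}_{k,0},\qquad i\ge1.
\]
It never reaches $z$, so it avoids $U$. It accumulates both at $z$ and at $\pt{0}_{k,0}\ne z$. Hence $(u,z)$ is a Li-Yorke pair in $D_k$ as required.

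It remains to see that $z$ is the only recurrent point of $g$. An orbit which enters $R$ ends at $z$. Along any other orbit the height is positive. It is multiplied by at most $2/3$ at each of the infinitely many visits to a tooth $T_{k,0}$, and is unchanged otherwise. So the height tends to $0$, and the initial point is not recurrent. Proposition~\ref{prop:cascade} now gives the desired map of $X$.
\end{proof}

The \emph{Gehman dendrite} is the compactified infinite binary tree. Its vertices are the finite words on $\{0,1\}$, each word $w$ is joined by an edge to $w0$ and to $w1$, and its endpoints are the infinite words. It embeds in the plane.

\begin{theorem}\label{theo:no-triple}
Every Peano continuum containing a copy of the Gehman dendrite carries a densely chaotic map which has no scrambled set of three points. In particular, dense chaos does not imply Li-Yorke chaos.
\end{theorem}

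Subshifts with the property in the next lemma are known (see \cite{DO} and the references in \cite{RS}). We include a short construction.

\begin{lemma}\label{lem:subshift}
There is a closed set $\Sigma\subset\{0,1\}^{\mathbb N}$, invariant under the shift $\sigma$, which contains a Li-Yorke pair but no scrambled set of three points.
\end{lemma}

\begin{proof}
Let $M$ be a Sturmian subshift. It is an extension of an irrational rotation, and two points in the same fibre differ in only finitely many positions. So $M$ has no periodic point and no Li-Yorke pair. Let $M'$ be the set of sequences which differ from some element of $M$ in at most one position. It is closed and invariant, and each of its points eventually falls into $M$. Hence $M'$ has no periodic point and no Li-Yorke pair either.

Take $y\in M$, and let $x$ be obtained from $y$ by changing the symbols in the positions $2^n$, $n\ge0$. Then $(x,y)$ is a Li-Yorke pair. All limit points of $(\sigma^n(x))$ lie in $M'$, so $\Sigma=M'\cup\{\sigma^n(x)\mid n\ge0\}$ is closed and invariant. If $\sigma^a(x)$ and $\sigma^b(x)$ were proximal for some $a<b$, then one of these limit points would be fixed by $\sigma^{b-a}$, which is impossible. Thus a scrambled set has at most one point in $M'$ and at most one in the orbit of $x$.
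\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:no-triple}]
We extend the shift along the edges of the tree, as in \cite{KKM}, and we do so on infinitely many branches. In the Gehman dendrite let $z=0^\infty$ and $r_k=0^k1$ for $k\ge0$. Put
\[
D_k=\bigcup_{l\ge k,\ s\in\Sigma}[z,r_ls],\qquad D=D_0,\qquad R=\bigcup_{k\ge0}[z,r_k].
\]
The $D_k$ are dendrites decreasing to $\{z\}$, and every arc of $D$ contains a subarc of an edge, which is free. Define $g\colon D\to D$ as follows, where $a,b$ are letters and $w$ is a finite word.
\begin{itemize}
\item $g(R)=\{z\}$.
\item Each edge $[r_k,r_ka]$ of $D$ is mapped homeomorphically onto $[z,r_k]$.
\item Each edge $[r_kaw,r_kawb]$ of $D$ is mapped homeomorphically onto $[r_kw,r_kwb]$, with $r_kaw\mapsto r_kw$.
\item $g(r_ks)=r_k\sigma(s)$ for $s\in\Sigma$.
\end{itemize}
This map is continuous and leaves each $D_k$ invariant. Let $U$ be the union of the open edges contained in $R$. Every edge of $D$ is carried homeomorphically by successive iterates until it lies in $R$. This gives conditions (a) and (b) of Proposition~\ref{prop:cascade}. The Li-Yorke pair of $\Sigma$, copied in $r_k\Sigma$, gives (c).

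Let $f$ be the densely chaotic map provided by the proposition. Every $g$-orbit ends at $z$ or lies in some set $r_k\Sigma$. So every $f$-orbit converges to $z$ or eventually lies in some $r_k\Sigma$, where $f$ acts as the shift. The compact sets $\{z\}$ and $r_k\Sigma$, $k\ge0$, are pairwise disjoint, and two orbits converging to $z$ do not form a Li-Yorke pair. The orbits of a scrambled set of three points would therefore all end in the same $r_k\Sigma$. This contradicts Lemma~\ref{lem:subshift}.
\end{proof}

The number three is optimal, since a Li-Yorke pair is a scrambled set of two points.

Two related problems are not settled here. Dense chaos implies Li-Yorke chaos on graphs and fails to do so on Peano continua containing the Gehman dendrite, but we have not determined for which of the remaining Peano continua the implication holds. Nor do we compute, for a general tree, the infimum of the entropy of generically chaotic maps.

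\end{document}
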